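\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ques}{Question}

\begin{document}

\title{Shrinking Without Losing Much Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Starbird discovered that Bing's decomposition of $S^3$ can be shrunk with tiny displacements and almost no lengthening, and they asked how much time these restrictions cost. Working in their one-dimensional model, we find the trade-off between displacement, lengthening and diameter, with its sharp exponent $\pi^2/2$. One consequence is a law of the iterated logarithm. Bing's optimal rate, diameter $O(1/n)$ at stage $n$, can be attained with arbitrarily little lengthening and displacements of order $\sqrt{\log\log n/n}$. It cannot be attained with displacements of smaller order, however much lengthening is allowed.
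\end{abstract}

\maketitle

\section{Introduction}

Bing's wild involution of $S^3$ \cite{bing52} comes from a binary tree of nested solid tori, in which each mother torus contains two clasped daughters. The daughters must be repositioned inside their mothers, stage after stage, so that the diameters tend to zero. Bing's first way of doing this makes some tori very long. Thirty-six years later he showed that almost no lengthening is needed \cite{bing88}. Both methods reach diameter about $1/n$ in order $n$ stages, and the analysis of Ancel and Starbird \cite{as89} shows that this rate cannot be beaten; see the discussion in \cite{fs25}. Both methods also move some clasps a long way. Shrinks that avoid large motions became important in the work of Freedman and Starbird on the modulus of continuity of the involution \cite{fs22}, where all possible shrinks have to be controlled.

\emph{The small displacement shrink}. In \cite{fs25}, Freedman and Starbird model the tori by folded intervals and prove the following. If $\epsilon_L>0$ and $\sum\epsilon_i^2=\infty$, then there is a shrink in which all lengths stay below $1+\epsilon_L$ and all clasps at stage $i$ are displaced by less than $\epsilon_i$. Their theorem gives no rate, and their construction is slow. With displacement and lengthening limited to $10^{-3}$, they estimate that it needs $10^{12}$ stages to reach diameter $10^{-3}$. In their Question 1 they suggest that the restrictions force a slower shrink than Bing's, and they ask for more efficient algorithms.

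\emph{What the restrictions cost}. Our main result, Theorem \ref{thm:main}, is a quantitative form of their theorem together with a matching converse. For non-increasing $\epsilon_i$ it says, roughly, that reaching diameter of order $1/m$ by stage $n$ costs a lengthening of
\[
\exp\Big(-\frac{\pi^2}{2}\sum_{m\le i<n}\epsilon_i^2\Big),
\]
and that the costs of disjoint ranges $[m,n)$ of stages add. We draw three consequences.

First, the rate $O(1/n)$ is attainable if and only if $\sum_n \frac1n\exp(-Kn\epsilon_n^2)$ converges for some $K$, and it is then attainable with arbitrarily little lengthening (Theorem \ref{thm:lil}). The borderline is $\epsilon_n=\sqrt{\log\log n/n}$. Second, for a small displacement bound $\epsilon$ and a small lengthening bound $\lambda$, the least number of stages needed to reach a small diameter $\delta$ is
\[
\Theta\Big(\frac1\delta\Big)+\Big(\frac{2}{\pi^2}+o(1)\Big)\frac{\log(1/\lambda)}{\epsilon^2}
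\]
(Corollary \ref{cor:time}). So fixed restrictions impose an initial delay, after which shrinking proceeds at Bing's rate. Third, with displacements $\alpha/\sqrt n$ and bounded lengths, the best rate is $(\log n)^{2/(\pi\alpha)^2+o(1)}/n$ (Corollary \ref{cor:root}).

The construction itself (Theorem \ref{thm:build}) does not need monotone $\epsilon_i$, and it contains the theorem of \cite{fs25}. In the last section we also answer Question 2 of \cite{fs25}: uniformly random clasps almost surely fail to shrink. All our statements, including the lower bounds, are about the one-dimensional model.

\emph{Earlier ideas that we use}. From \cite{fs25} we take the division of a folded interval into a re-traced part and small wiggles, and the plan of choosing each move so that both daughters make progress. Their moves along tangents to circles are close to the strategies in the games of Spencer \cite{sp77} and Kohn and Serfaty \cite{ks06}. That a clasp may safely travel a long way through an already folded end is implicit in \cite{bing52}. We treat unused lengthening as a gambler's capital, in the manner of game-theoretic probability \cite{sv01}, where betting strategies have been used to prove series tests of iterated logarithm type \cite{smt14}. The lower bound adapts the classical estimate for a random walk confined to an interval, which underlies Chung's law of the iterated logarithm \cite{ch48}.

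\section{A Fast Small Displacement Shrink}

We begin by recalling the model of \cite{fs25}. A \emph{Bing tree of functions}, or simply a \emph{tree}, assigns a function $f_\sigma:[c_\sigma,d_\sigma]\to[0,1]$ to each finite binary string $\sigma$. The length $\abs\sigma$ of the string is its \emph{stage}, and $f_\varnothing$ is the identity on $[0,1]$. To form the daughters of $f_\sigma:[c,d]\to[0,1]$, one chooses \emph{clasp points} $c\le a<b\le d$. The numbers $u=a-c$ and $v=d-b$ are the \emph{displacements}. The daughter $f_{\sigma0}$ has domain $[c-u,d-v]$, the daughter $f_{\sigma1}$ has domain $[c+u,d+v]$, and
\[
f_{\sigma0}(t)=\begin{cases}f_\sigma(2c-t),&t\le c,\\ f_\sigma(t),&t\ge c,\end{cases}
\qquad
f_{\sigma1}(t)=\begin{cases}f_\sigma(t),&t\le d,\\ f_\sigma(2d-t),&t\ge d.\end{cases}
\]
Every $f_\sigma$ is continuous and piecewise linear with slopes $\pm1$. A daughter agrees with her mother where both are defined, and her image lies in her mother's image. Put
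\[
L_\sigma=d_\sigma-c_\sigma,\qquad D_n=\max_{\abs\sigma=n}\diam(\img f_\sigma).
\]
The sequence $D_n$ is non-increasing, and the tree \emph{shrinks} if $D_n\to0$. Its \emph{lengthening} is $\sup_\sigma L_\sigma-1$. It \emph{obeys} a sequence $(\epsilon_i)_{i\ge0}$ of positive numbers if all displacements chosen at stage $i$ are at most $\epsilon_i$.

Call a maximal interval of monotonicity a \emph{lap}, and let $k_\sigma$ be the number of laps of $f_\sigma$.

\begin{lemma}\label{lm:laps}
In every tree, $L_{\sigma0}+L_{\sigma1}=2L_\sigma$ and $k_{\sigma0}+k_{\sigma1}\le2k_\sigma+2$. Consequently $L_\tau\le(k_\tau+n)D_n$ whenever $n\ge\abs\tau$. In particular $D_n\ge1/(n+1)$.
\end{lemma}

\begin{proof}
The daughters have lengths $L_\sigma\pm(u-v)$. Each interior turning point of the mother gives at most two interior turning points in the two daughters together, and the only new ones are $c$ in $f_{\sigma0}$ and $d$ in $f_{\sigma1}$. For the consequence, average the inequality $L_\sigma\le k_\sigma D_n$ over the descendants $\sigma$ of $\tau$ at stage $n$.
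\end{proof}

We record the demand ``diameter about $1/m$ by stage $n$'' as a range of stages.

\begin{defin}
A \emph{window} is an interval of integers $[m,n)$ with $1\le m<n$. Given $(\epsilon_i)$, write $S(m,n)=\sum_{m\le i<n}\epsilon_i^2$ for any $0\le m\le n$. For $\rho>0$, the \emph{price} of a set $\F$ of windows is
\[
P_\rho(\F)=\sup\sum_j e^{-\rho S(m_j,n_j)},
\]
where the supremum is over all finite collections of pairwise disjoint windows $[m_j,n_j)\in\F$.
\end{defin}

The set $\F$ may be infinite and its windows may overlap, so it can prescribe a diameter at every stage.

\begin{thm}\label{thm:main}
Let $0<\rho<\pi^2/2<\rho'$. There is a constant $C=C(\rho,\rho')$ with the following property. Let $\F$ be any set of windows, and let $(\epsilon_i)$ be a positive sequence with $\epsilon_i\le1/C$ for every $i$ that lies in a window of $\F$.
\begin{enumerate}
\item Suppose that $(\epsilon_i)$ is non-increasing and $P_\rho(\F)\le1/C$. Then some tree obeying $(\epsilon_i)$ has $D_n\le C/m$ for all $[m,n)\in\F$ and has lengthening at most $CP_\rho(\F)$.
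\item Suppose that a tree obeying $(\epsilon_i)$ has $D_n\le1/(Cm)$ for all $[m,n)\in\F$. Then its lengthening is at least $\min\{1,P_{\rho'}(\F)\}/C$, and is infinite if $P_{\rho'}(\F)=\infty$.
\end{enumerate}
\end{thm}

Both parts remain true when $C$ is increased, so they can be proved separately. Part (2) is proved in the next section. Part (1) will follow from a construction that works for sequences that need not be monotone.

\begin{thm}\label{thm:build}
Let $0<\rho<\pi^2/2$. There is a constant $C=C(\rho)$ with the following property. Let $0<\epsilon_i\le1/C$, let $\beps_i=\sup_{j\ge i}\epsilon_j$, and let $\delta_1\ge\delta_2\ge\cdots$ be positive. For each window put
\[
\gamma(m,n)=\max_{m\le i\le n}\frac{\beps_i^{\,2}}{\delta_i},\qquad
p(m,n)=\exp\big(C+C\gamma(m,n)-\rho S(m,n)\big).
\]
If $\F$ is a set of windows with $\lambda:=\sum_{[m,n)\in\F}p(m,n)\le1/C$, then some tree obeying $(\epsilon_i)$ has lengthening at most $\lambda$ and $D_n\le2\delta_m$ for all $[m,n)\in\F$.
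\end{thm}

To recover the theorem of \cite{fs25}, first decrease all the $\epsilon_i$ so that they are at most $1/C$ and tend to zero, while $\sum\epsilon_i^2$ still diverges. Then take $\delta_i=\beps_i^{\,2}$, so that $\gamma=1$, and use windows $[j,n_j)$, $j\ge1$, with the $n_j$ so large that $\lambda<\min\{\epsilon_L,1/C\}$.

\begin{proof}[Proof of Theorem \ref{thm:build}]
\emph{The plan}. We keep a collar with small image at each end of the domain and try to use up the part between the collars. The displacements are limited by the lengths of the collars, which may be far larger than the lengths of their images. Progress is measured by a ratio $s/W$, where $s$ is the lengthening still available and $W$ is a weight depending on the collars. We choose the displacements so that this ratio is the same for both daughters, and concavity then makes it larger than the mother's. Since the ratio is bounded, the collars must meet.

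\emph{Sweeps}. A \emph{$\delta$-marking} of $f_\sigma$ is a division of its domain into a left \emph{collar}, a \emph{core} and a right \emph{collar}, of lengths $x\ge\delta$, $r>0$ and $y\ge\delta$, such that the image of each collar has length at most $\delta$. If $L_\sigma>2\delta$, we can \emph{start a sweep of width $\delta$} by marking $f_\sigma$ with $x=y=\delta$.

Suppose that $f_\sigma$ is marked and that we choose $u\le x/2$ and $v\le y/2$. The domain of each daughter contains the core. The two remaining intervals have lengths $x+u,\ y-v$ for $f_{\sigma0}$ and $x-u,\ y+v$ for $f_{\sigma1}$, and their images lie in the images of the corresponding collars of the mother. These intervals are the daughter's collars. If one of them is shorter than $\delta$, extend it into the core until it has length $\delta$ or the core is used up. Its image still has length at most $\delta$, since the slopes are $\pm1$. If some core remains, the daughter has \emph{inherited} a $\delta$-marking. Otherwise her whole image has length at most $2\delta$, and we say that the sweep \emph{ends} at her.

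\emph{The weight}. Fix $\rho_1$, $\omega>0$ and $0<\theta<\frac12$ so that
\[
\rho<\rho_1<\frac{\omega^2}2<\frac{\pi^2}2\qquad\text{and}\qquad \omega X<\frac\pi2,\quad\text{where }X=\frac12+2\theta.
\]
Put $B=\omega\tan(\omega X)$ and
\[
\phi(t)=\frac{\cos(\omega\max\{X-t,0\})}{\cos(\omega X)}\qquad(t\ge0).
\]
Then $\phi$ is $C^1$, $\phi(0)=1$, and $0\le\phi'/\phi\le B$. Given parameters $\beps,\delta>0$, define
\[
\mu=200\beps^{\,2},\qquad A=B+\frac{2\mu}{\delta},\qquad h(t)=\phi(t)\Big(\frac{2t}\delta\Big)^{\mu},\qquad W=e^{Ar}h(x)h(y).
\]
For $t\ge\delta/2$ we have $0<h'(t)/h(t)\le A$ and $1\le h(t)\le e^{At}$. So, as long as $x,y\ge\delta/2$, $r\ge0$ and $x+r+y\le2$:
\begin{itemize}
\item[(a)] $1\le W\le e^{2A}$;
\item[(b)] $W$ does not increase if length is transferred from the core to a collar, or if $\beps$ is decreased.
\end{itemize}

\emph{The balanced move}. The next lemma supplies the displacements.

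\begin{lemma}\label{lm:move}
There is $\epsilon_*>0$, depending only on $\rho_1,\omega,\theta$, with the following property. Let $0<\epsilon\le\beps\le\epsilon_*$, and let $\delta,s,x,y>0$ with $x+y\le1+2\theta$. Then there are $0\le u\le\min\{\epsilon,x/2\}$ and $0\le v\le\min\{\epsilon,y/2\}$ such that
\[
\frac{s-u+v}{h(x+u)h(y-v)}=\frac{s+u-v}{h(x-u)h(y+v)}\ge\frac{s}{h(x)h(y)}\exp\Big(\frac{\rho_1\epsilon^2}{(1+(B+1)s)^2}\Big).
\]
\end{lemma}

\begin{proof}
Choose $\epsilon_*\le\min\{\theta,1/200\}$ so small that $\beps\le\epsilon_*$ implies
\begin{equation}\label{eq:small}
e^{-B\beps}\,2^{-\mu}(\omega^2-4B^2\mu)\ge2\rho_1.
\end{equation}
Note that $\mu\le1/4$. At a point $\xi\ne X$ we have
\[
\frac{h''}h=\frac{\phi''}\phi+\frac{2\mu}\xi\,\frac{\phi'}\phi-\frac{\mu(1-\mu)}{\xi^2}.
\]
This is negative for $\xi>X$. For $\xi<X$, the inequality $2B/\xi\le4B^2+1/(4\xi^2)$ gives
\begin{equation}\label{eq:ode}
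-\frac{h''(\xi)}{h(\xi)}\ge\omega^2-4B^2\mu+\frac\mu{2\xi^2}.
\end{equation}
So the $C^1$ function $h$ is increasing and concave on $(0,\infty)$.

For $0<t\le\frac12+\theta$ and $0\le w\le\min\{\beps,t/2\}$, put $q(t,w)=w\max\{1,2\beps/t\}$. If $\abs{\xi-t}<w$, then $\xi<X$ and $t/2\le\xi\le3t/2$. Hence
\[
h(\xi)\ge e^{-B\beps}2^{-\mu}h(t),\qquad \frac{\mu}{2\xi^2}\ge\frac{100}9\Big(\frac{2\beps}t\Big)^2\ge\omega^2\Big(\frac{2\beps}t\Big)^2 .
\]
By \eqref{eq:small} and \eqref{eq:ode}, $-h''(\xi)\ge2\rho_1\max\{1,2\beps/t\}^2h(t)$. Also $h'(\xi)/h(\xi)\le B+2\mu/t\le B+2\beps/t$. Integrating these two bounds gives
\begin{align}
h(t+w)+h(t-w)&\le2h(t)\,e^{-\rho_1q(t,w)^2},\label{eq:second}\\
\frac12\log\frac{h(t+w)}{h(t-w)}&\le(B+1)\,q(t,w).\label{eq:first}
\end{align}

By symmetry we may assume $x\le y$, so that $x\le\frac12+\theta$. Let
\[
U=\epsilon\min\{1,x/(2\beps)\},\qquad V=\epsilon\min\{1,y/(2\beps)\}.
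\]
Every $(u,v)\in[0,U]\times[0,V]$ satisfies the required size bounds. Write $g_0=h(x+u)h(y-v)$ and $g_1=h(x-u)h(y+v)$. The continuous function
\[
(s-u+v)g_1-(s+u-v)g_0=s(g_1-g_0)+(v-u)(g_0+g_1)
\]
is negative at $(U,0)$ and positive at $(0,V)$. So it vanishes at some point $(u,v)$ of the path formed by the segments from $(U,0)$ to $(U,V)$ and from $(U,V)$ to $(0,V)$. At that point the first two fractions in the lemma both equal $2s/(g_0+g_1)$. Since $h$ is increasing,
\[
g_0+g_1\le\tfrac12\big(h(x+u)+h(x-u)\big)\big(h(y+v)+h(y-v)\big).
\]
We apply \eqref{eq:second} to one factor and concavity to the other. It therefore suffices to show that one of $q(x,u)$, $q(y,v)$ is defined and is at least $\epsilon/(1+(B+1)s)$.

If $u=U$, then $q(x,u)=\epsilon$. If $v=V$ and $y\le2\beps$, then $q(y,v)=\epsilon$. In the remaining case $v=V=\epsilon$. Using $g_0/g_1\le h(x+u)/h(x-u)$ and \eqref{eq:first}, we then get
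\[
\epsilon=u+s\,\frac{g_0-g_1}{g_0+g_1}=u+s\tanh\Big(\frac12\log\frac{g_0}{g_1}\Big)\le\big(1+(B+1)s\big)\,q(x,u).\qedhere
\]
\end{proof}

\emph{Building the tree}. Take $C\ge\max\{1/\epsilon_*,1/(2\theta)\}$. Each window releases its share of the lengthening when it opens. That is, we put
\[
H_i=1+\sum_{[m,n)\in\F,\ m\le i}p(m,n)\le1+\lambda\le1+2\theta,
\]
and call $s=H_i-L_\sigma$ the \emph{slack} of a vertex $\sigma$ at stage $i$. At such a vertex we proceed as follows.
\begin{enumerate}
\item If $f_\sigma$ has not inherited a marking, and if $s>0$ and $L_\sigma>2\delta_i$, start a sweep of width $\delta_i$.
\item If $f_\sigma$ is now marked, choose $u,v$ by Lemma \ref{lm:move}, with $\epsilon=\epsilon_i$, $\beps=\beps_i$, and $\delta$ the width of the current sweep. Otherwise take $u=v=0$.
\end{enumerate}
The numerators $s-u+v$ and $s+u-v$ in Lemma \ref{lm:move} are $H_i-L_{\sigma0}$ and $H_i-L_{\sigma1}$, and the lemma shows that they are positive. By induction, all lengths at stage $i+1$ are at most $H_i$, and a positive slack stays positive in all descendants. So the rules can always be applied. The resulting tree obeys $(\epsilon_i)$ and has lengthening at most $\lambda$.

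\emph{Meeting the deadlines}. Fix $[m,n)\in\F$, and write $p=p(m,n)$ and $\gamma=\gamma(m,n)$. Suppose that some function at stage $n$ has image longer than $2\delta_m$. We follow the branch leading to it, indexing its vertices by their stages. For $m\le i\le n$ we have $L_i>2\delta_m\ge2\delta_i$. Also $s_m\ge H_m-H_{m-1}\ge p>0$. So all these vertices are marked. A sweep that starts after stage $m$ has width at most $\delta_m$, and so cannot end by stage $n$. Hence at most one sweep starts during the stages $m+1,\dots,n$.

Let $W_i$ be the weight at stage $i$, computed with $\beps=\beps_i$ and the current width, and let $R_i=s_i/W_i$. The current width is at least $\delta_i$, so (a) gives
\[
1\le W_i\le Q:=e^{2B+800\gamma}\qquad(m\le i\le n).
\]
The same bounds hold for the weights $e^{Ar}g_0$ and $e^{Ar}g_1$ that the daughters have before their collars and parameters are adjusted. If the marking is inherited, these adjustments do not increase the weight, by (b). If a new sweep starts, the weight is multiplied by at most $Q$. Passing from $H_i$ to $H_{i+1}$ does not decrease the slack. Lemma \ref{lm:move} therefore gives
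\begin{equation}\label{eq:growth}
\log R_{i+1}-\log R_i\ge\frac{\rho_1\epsilon_i^2}{(1+(B+1)s_i)^2}\qquad(m\le i<n),
\end{equation}
except that for at most one $i$ we must subtract $\log Q$ on the right. Throughout, $s_i/Q\le R_i\le s_i\le2$.

Choose $0<s_*\le1$ with $\rho_1/(1+(B+1)s_*)^2\ge\rho$. Let $t$ be the first stage in $[m,n)$ with $s_t\ge s_*$, or let $t=n$ if there is none. Summing \eqref{eq:growth} over $[m,t)$ and over $[t,n)$, we obtain
\[
\rho S(m,t)\le\log\frac{2Q^2}p,\qquad \frac{\rho_1}{(2B+3)^2}\,S(t,n)\le\log\frac{2Q^2}{s_*}.
\]
Together these give $\rho S(m,n)\le\log(1/p)+C_0(1+\gamma)$, where $C_0$ depends only on $\rho,\rho_1,\omega,\theta$. This contradicts the definition of $p$, provided we have taken $C>C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $\rho<\rho_1<\rho_2<\pi^2/2$ and write $P=P_\rho(\F)$. Replacing $\epsilon_i$ by $\min\{\epsilon_i,1/C\}$ changes nothing inside the windows, so we may assume that all $\epsilon_i\le1/C$. To use Theorem \ref{thm:build} we must pass from the price to a sum over all windows, and we must control $\gamma$.

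\emph{Thinning the windows}. If $C\ge e^{2\rho}$, then $P\le1/C$ forces $S(m,n)\ge2$ for every window of $\F$. Sort the windows into classes by the integers $g=\lfloor S(0,m)\rfloor$ and $\ell=\lfloor S(m,n)\rfloor\ge2$. In the class $(g,\ell)$ we have
\[
g\le S(0,m)<g+1,\qquad g+\ell\le S(0,n)<g+\ell+2.
\]
So the intersection of all the windows in a nonempty class is a window with $S\ge\ell-1$. Let $\F'$ be the set of these intersections. Two windows with the same $\ell$ are disjoint if their values of $g$ differ by at least $\ell+2$. Grouping the values of $g$ modulo $\ell+2$, we see that there are at most $(\ell+2)e^{\rho(\ell+1)}P$ nonempty classes with a given $\ell$. Hence
\begin{equation}\label{eq:thin}
\sum_{[m,n)\in\F'}e^{-\rho_1S(m,n)}\le P\sum_{\ell\ge2}(\ell+2)e^{\rho(\ell+1)-\rho_1(\ell-1)}=:C_1P.
\end{equation}
Every window of $\F$ contains one of $\F'$, so it is enough to arrange $D_n\le C/m$ for the windows of $\F'$. We may discard those with $m=1$.

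\emph{Flattening the sequence}. Choose $0<\eta<1$ with $(\rho_2-\eta)/(1+\eta)\ge\rho_1$. Put $t_0=1$ and $t_{k+1}=\lfloor(1+\eta)t_k\rfloor+1$, so that $(1+\eta)t_k<t_{k+1}\le2t_k$. Let $e_0=\epsilon_0$, and let $e_i=\epsilon_{t_{k+1}-1}$ for $t_k\le i<t_{k+1}$. Then $(e_i)$ is non-increasing, $e_i\le\epsilon_i$, and $e_{\lfloor t\rfloor}\ge\epsilon_{\lfloor(1+\eta)t\rfloor}$ for all real $t\ge1$.

Given $[m,n)\in\F'$, let $m'=t_k$, where $k$ is the largest index with $t_{k+1}\le m$. Then $(1+\eta)m'<m<4m'$, and
\[
T:=\sum_{m'\le i<n}e_i^2\ge\int_{m'}^n\epsilon_{\lfloor(1+\eta)t\rfloor}^2\,dt\ge\frac{S(m,n)}{1+\eta}.
\]
More than $\eta m'$ of the terms of $T$ equal $e_{m'}^2$. So for $m'\le i\le n$,
\[
ie_i^2\le m'e_{m'}^2+(i-m')e_i^2\le T/\eta+T\le2T/\eta.
\]

Let $C_2$ be the constant of Theorem \ref{thm:build} for the exponent $\rho_2$. We apply that theorem to the sequence $(e_i)$, the windows $[m',n)$, and $\delta_i=K/i$ with $K=2C_2/\eta^2$. The last inequality says that $C_2\gamma(m',n)\le\eta T$, so
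\[
p(m',n)\le e^{C_2}e^{-(\rho_2-\eta)T}\le e^{C_2}e^{-\rho_1S(m,n)}.
\]
By \eqref{eq:thin} these numbers sum to at most $e^{C_2}C_1P$, so the hypotheses hold when $C$ is large. We get a tree with lengthening at most $e^{C_2}C_1P$ and with $D_n\le2K/m'\le8K/m$ for each window.
\end{proof}

\section{The Speed Limit}

To see that no strategy does better, we follow a random branch. With some small probability, the midpoint of the domain stays confined for a whole window. Part of the function then survives the window untouched, unless the domain becomes short. Since lengths are preserved on average, a short domain on one branch forces a long one on another.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Choose $0<\eta<\frac12$ so that $\omega=\pi/(1-2\eta)$ satisfies $\omega^2/2<\rho'$. Take $C>4/\eta$ so large that $\omega/C\le\pi/2$ and $\cos(\omega t)\ge e^{-\rho't^2}$ for $0\le t\le1/C$. We may assume that $L^*=\sup_\sigma L_\sigma$ is finite.

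Let $\tau$ be a vertex with $L_\tau\ge1$. Let $[m_j,n_j)$ be finitely many disjoint windows of $\F$, in increasing order, with $m_1\ge\max\{\abs\tau,k_\tau\}$. Put $p_j=e^{-\rho'S(m_j,n_j)}$ and $\Sigma=\sum_jp_j$. We will show that
\begin{equation}\label{eq:gain}
L^*-L_\tau\ge\frac\eta4\min\{1,\Sigma\}.
\end{equation}
Taking $\tau=\varnothing$ gives the first assertion. Now suppose that $P_{\rho'}(\F)=\infty$. A disjoint collection has fewer than $M$ windows with $m<M$, each contributing at most $1$. So we can arrange $\Sigma\ge1$ for any $\tau$, and \eqref{eq:gain} is contradicted by taking $L_\tau$ close to $L^*$. This gives the second assertion.

Descend from $\tau$ by fair coin tosses. At stage $i$, let $L_i$ be the length of the domain, $z_i$ its midpoint, and $k_i$ the number of laps. Consider the events
\[
G_j=\{k_{m_j}\le4m_j\},\qquad E_j=\big\{\abs{z_i-z_{m_j}}<\tfrac12-\eta\ \text{ for all }m_j\le i\le n_j\big\}.
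\]
By Lemma \ref{lm:laps}, $\E k_{m_j}\le k_\tau+m_j\le2m_j$. So $\Prob(G_j)\ge\frac12$.

\emph{Confining the midpoint}. We have $z_{i+1}=z_i\pm w_i$, where $w_i=(u+v)/2\le\epsilon_i$ is known at stage $i$ and the sign is fair. For $m_j\le i\le n_j$, let $Y_i=\cos(\omega(z_i-z_{m_j}))$ if the condition in $E_j$ has held through stage $i$, and let $Y_i=0$ otherwise. When the condition first fails, the argument of the cosine has absolute value in $[\pi/2,\pi]$, so the cosine is at most $0$. Therefore, conditionally on the branch up to stage $i<n_j$, the mean of $Y_{i+1}$ is at least $\cos(\omega w_i)Y_i\ge e^{-\rho'\epsilon_i^2}Y_i$. Now $Y_{m_j}=1$, and $Y_{n_j}$ is at most the indicator of $E_j$. So $E_j$ has probability at least $p_j$, conditionally on the branch up to stage $m_j$.

Let $F=\bigcup_j(G_j\cap E_j)$ and $F_j=\bigcup_{l<j}(G_l\cap E_l)$. The windows are disjoint, so the event $G_j\setminus F_j$ is decided by stage $m_j$. Hence
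\[
\Prob(F)=\sum_j\Prob\big((G_j\setminus F_j)\cap E_j\big)\ge\sum_jp_j\,\Prob(G_j\setminus F_j)\ge\Sigma\big(\tfrac12-\Prob(F)\big).
\]
It follows that $\Prob(F)\ge\Sigma/(2+2\Sigma)\ge\frac14\min\{1,\Sigma\}$.

\emph{Forcing a short domain}. Suppose that $G_j\cap E_j$ occurs and that $L_i\ge1-\eta$ for all $m_j\le i\le n_j$. Then all the domains at these stages contain the interval $J$ of length $\eta$ centered at $z_{m_j}$, so the functions at stages $m_j$ and $n_j$ agree on $J$. Some lap at stage $m_j$ meets $J$ in length at least $\eta/(4m_j)$. So $D_{n_j}\ge\eta/(4m_j)>1/(Cm_j)$, contrary to hypothesis.

Thus on $F$ some $L_i$ is less than $1-\eta$. By Lemma \ref{lm:laps}, $L^*-L_i$ is a non-negative martingale. It starts at $L^*-L_\tau$, and on $F$ it exceeds $\eta$ at some stage. The maximal inequality gives $\Prob(F)\le(L^*-L_\tau)/\eta$, which proves \eqref{eq:gain}.
\end{proof}

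In particular, the hypothesis $\sum\epsilon_i^2=\infty$ of \cite{fs25} is necessary for their conclusion. Indeed, a shrinking tree has infinitely many disjoint windows with $D_n\le1/(Cm)$, starting as late as we please, and if $\sum\epsilon_i^2<\infty$ their price is infinite.

We can now say exactly which displacement bounds allow Bing's rate.

\begin{thm}\label{thm:lil}
For a non-increasing positive sequence $(\epsilon_n)$, the following are equivalent.
\begin{enumerate}
\item Some tree obeying $(\epsilon_n)$ has $D_n=O(1/n)$.
\item For every $\epsilon_L>0$, some tree obeying $(\epsilon_n)$ has $D_n=O(1/n)$ and lengthening less than $\epsilon_L$.
\item $\sum_{n\ge1}\frac1n\exp(-Kn\epsilon_n^2)<\infty$ for some $K>0$.
\end{enumerate}
These conditions hold if $\epsilon_n=\alpha\sqrt{\log\log n/n}$ for large $n$, for any $\alpha>0$. They fail if $\epsilon_n=o\big(\sqrt{\log\log n/n}\,\big)$.
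\end{thm}

\begin{proof}
Let $C$ be the constant of Theorem \ref{thm:main} for $\rho=1$ and $\rho'=5$. Put $t_j=2^j\epsilon_{2^j}^2$. For $2^j\le n<2^{j+1}$ we have $t_{j+1}/2\le n\epsilon_n^2\le2t_j$. So (3) holds if and only if $\sum_je^{-Kt_j}<\infty$ for some $K$.

Assume that this sum is finite. It stays finite when $\epsilon_n$ is replaced by $\min\{\epsilon_n,1/C\}$, so we make this replacement. Fix an integer $\ell\ge2K$, and let $\F$ consist of the windows $[2^j,2^{j+\ell})$ with $j\ge j_0$. Then
\[
S(2^j,2^{j+\ell})\ge\tfrac12(t_{j+1}+\dots+t_{j+\ell})\ge K\min_{j<i\le j+\ell}t_i .
\]
So $P_1(\F)\le\ell\sum_{i>j_0}e^{-Kt_i}$, which tends to $0$ as $j_0\to\infty$. For large $j_0$, Theorem \ref{thm:main}(1) gives a tree with lengthening less than $\epsilon_L$ and $D_{2^{j+\ell}}\le C2^{-j}$ for all $j\ge j_0$. Thus (3) implies (2). Clearly (2) implies (1).

Assume (1), say $D_n\le M/n$. Letting $n\to\infty$ in Lemma \ref{lm:laps} shows that all lengths are at most $M$. If $\epsilon_n$ does not tend to $0$, then (3) is clear. Otherwise take $\ell\ge1$ with $2^\ell\ge CM$, and define $\F$ as above with $j_0$ large. By Theorem \ref{thm:main}(2), $P_5(\F)$ is finite. The set $\F$ is the union of $\ell$ families of disjoint windows, and $S(2^j,2^{j+\ell})\le2^\ell t_j$. So $\sum_{j\ge j_0}\exp(-5\cdot2^\ell t_j)\le\ell P_5(\F)<\infty$, which gives (3).

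The last two assertions follow by comparing the series in (3) with $\sum1/(n(\log n)^\beta)$.
\end{proof}

Next we turn to the setting of Question 1 of \cite{fs25}. Let $N(\epsilon,\lambda,\delta)$ be the least $n$ such that some tree with all displacements at most $\epsilon$ and lengthening at most $\lambda$ has $D_n\le\delta$.

\begin{cor}\label{cor:time}
For every $0<\eta<1$ there is a constant $C$ such that, for all $\epsilon,\lambda,\delta\in(0,1/C]$,
\[
\frac1{C\delta}+(1-\eta)\frac{2\log(1/\lambda)}{\pi^2\epsilon^2}\le N(\epsilon,\lambda,\delta)\le\frac C\delta+(1+\eta)\frac{2\log(1/\lambda)}{\pi^2\epsilon^2}.
\]
Given $\eta$, $\epsilon$ and $\lambda$, a single tree achieves the upper bound for all these $\delta$.
\end{cor}

\begin{proof}
Let $C_0\ge2$ be a constant for Theorem \ref{thm:main} with $\rho=\pi^2/(2+\eta)$ and $\rho'=\pi^2/(2-\eta)$, and take all $\epsilon_i=\epsilon$.

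Put $T=\lceil\log(2C_0/\lambda)/(\rho\epsilon^2)\rceil$, and let $\F$ consist of the windows $[m,2m+T)$, $m\ge1$. The left ends of disjoint windows of $\F$ are at least $T$ apart, so
\[
P_\rho(\F)\le\sum_{j\ge1}e^{-j\rho T\epsilon^2}\le\lambda/C_0.
\]
We get a tree with lengthening at most $\lambda$ and $D_{2m+T}\le C_0/m$ for all $m$. Taking $m=\lceil C_0/\delta\rceil$ gives the upper bound when $C$ is large.

For the lower bound, write $N=N(\epsilon,\lambda,\delta)$ and put $m=\lfloor1/(C_0\delta)\rfloor\ge1$. By Lemma \ref{lm:laps}, $N\ge1/\delta-1>m$. Theorem \ref{thm:main}(2), applied to the single window $[m,N)$, gives $C_0\lambda\ge e^{-\rho'\epsilon^2(N-m)}$. So $N\ge m+\log(1/(C_0\lambda))/(\rho'\epsilon^2)$, which suffices when $C$ is large.
\end{proof}

Just below the threshold of Theorem \ref{thm:lil}, the constant $\pi^2/2$ appears in the rate itself.

\begin{cor}\label{cor:root}
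Let $\epsilon_n=\alpha/\sqrt{n+1}$ with $\alpha>0$, and let $\beta>0$. If $\beta>2/(\pi\alpha)^2$, then there are trees obeying $(\epsilon_n)$, with arbitrarily small lengthening, for which $D_n=O((\log n)^\beta/n)$. If $\beta<2/(\pi\alpha)^2$, then no tree of finite lengthening that obeys $(\epsilon_n)$ has this rate.
\end{cor}

\begin{proof}
Let $\F_\beta$ consist of the windows $[m,n)$ with $m=\lceil n/(\log n)^\beta\rceil$ and $n\ge n_0$, where $n_0$ is large. For these, $S(m,n)=\alpha^2\beta\log\log n+o(1)$.

In the first case choose $\rho<\pi^2/2$ with $\rho\alpha^2\beta>1$. The right ends of successive disjoint windows at least double, so
\[
P_\rho(\F_\beta)\le2\sum_{j\ge0}(\log n_0+j\log2)^{-\rho\alpha^2\beta}.
\]
This tends to $0$ as $n_0\to\infty$, and Theorem \ref{thm:main}(1) applies.

In the second case choose $\beta'>\beta$, $\rho'>\pi^2/2$ and $\eta>0$ with $(1+\eta)\rho'\alpha^2\beta'\le1$. A tree with the stated rate has $D_n\le1/(Cm)$ on $\F_{\beta'}$ if $n_0$ is large. The windows of $\F_{\beta'}$ with right ends $\lceil\exp(j^{1+\eta})\rceil$ are disjoint for large $j$, and the $j$th has $e^{-\rho'S}\ge1/(2j)$. So $P_{\rho'}(\F_{\beta'})=\infty$, and Theorem \ref{thm:main}(2) applies.
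\end{proof}

\section{Conclusion and Questions}

Small motions can shrink at the same rate as Bing's large ones, provided they are chosen with care. Question 2 of \cite{fs25} asks whether any care is needed if one only wants to shrink. The answer is that it is. The proof follows a size-biased branch, a device familiar from branching processes \cite{lpp95}.

\begin{prop}
Suppose that, independently at each vertex, the clasp points are two independent uniform points of the domain, placed in increasing order. Then almost surely the tree does not shrink.
\end{prop}

\begin{proof}
Away from finitely many points, the rule for forming daughters gives a two-to-one local isometry from the disjoint union of their domains onto the mother's domain. Choose $\xi_0$ uniformly in $[0,1]$, independently of the tree. Let $\xi_{n+1}$ be one of the two preimages of $\xi_n$, selected by a fair coin. These points determine a branch, with lengths $L_n$. By induction, given the tree and the first $n$ steps of the branch, $\xi_n$ is uniform in its domain, and each daughter is selected with probability proportional to her length.

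Let $Z$ be the difference $u-v$ at the root. It is a symmetric, non-constant random variable in $(-1,1)$. The ratios $L_{n+1}/L_n$ are independent, each with the size-biased law of $1+Z$. Their logarithms have mean $\E[(1+Z)\log(1+Z)]$, which is positive by strict convexity. By the strong law of large numbers, $\sum1/L_n<\infty$ almost surely.

Given all the choices leading to $\xi_n$, the probability that one of the next two clasp points falls within distance $1$ of $\xi_n$ is at most $4/L_n$. By the conditional Borel--Cantelli lemma, this almost surely happens only finitely often. Laps have length at most $1$. So from some stage on, the lap containing $\xi_n$ contains no clasp point and is copied whole into the lap containing $\xi_{n+1}$. Hence $\inf_nD_n>0$.
\end{proof}

We close with three things that our arguments do not settle.

\begin{ques}
Theorem \ref{thm:main} determines diameters only up to a constant factor. What is the infimum of $\limsup nD_n$ over all trees? Is it the same for trees with small displacements and small lengthening?
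\end{ques}

\begin{ques}
Theorem \ref{thm:build} and Theorem \ref{thm:main}(2) do not assume that $(\epsilon_i)$ is monotone, but we have shown that they match only when it is. What is the best rate when occasional large displacements are separated by long runs of much smaller ones?
\end{ques}

\begin{ques}
Question 1 of \cite{fs25} also asks for the modulus of continuity of the involutions produced by small displacement shrinks. How regular can the involution coming from Theorem \ref{thm:lil} be made?
\end{ques}

\end{document}
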